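\documentclass{amsart}

\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Nonorientable spanning surfaces]{Nonorientable spanning surfaces for satellite knots and positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The meridianal Neuwirth conjecture predicts that a non-trivial knot bounds a nonorientable surface which can be neither compressed nor simplified by removing a crosscap. We prove it for all satellite knots of winding number at least two and for all homogeneously adequate knots, in particular for all positive knots. We also prove it for several other classes. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

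Let $K$ be a non-trivial knot in $S^3$ with exterior $E(K)$ and genus $g(K)$. A \textit{spanning surface} for $K$ is a compact connected surface in $S^3$ with boundary $K$. We regard it also as a properly embedded surface in $E(K)$.

For a nonorientable surface, there are three notions of essentiality. The surface is \textit{$\pi_1$-essential} if it is incompressible and boundary-incompressible in the algebraic sense. It is \textit{geometrically essential} if it has no embedded compressing or boundary-compressing disk in $E(K)$. A spanning surface is \textit{meridianally essential} if it has no embedded compressing disk and no boundary-compression to another spanning surface. In particular, it is then not obtained by adding a crosscap to another spanning surface. For spanning surfaces, each notion implies the next.

Neuwirth \cite{N} conjectured that $K$ lies on a closed surface whose intersection with $E(K)$ is connected and essential. This holds whenever $K$ bounds a $\pi_1$-essential nonorientable surface. Ozawa and Rubinstein \cite{OR}, following a question in \cite{IOT}, conjectured that every prime non-torus knot bounds such a surface. Dunfield \cite{D} found a hyperbolic counterexample, which is a closed positive braid.

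Two weaker statements survive. One is the \textit{weakly strong Neuwirth conjecture} of \cite{OR}, which asks only for a geometrically essential surface. The other is due to Kindred \cite[Remark 5.19 and Conjecture 5.20]{K}. We make nonorientability explicit in its statement, since a minimal genus Seifert surface is always essential.

\begin{conjecture*}[Meridianal Neuwirth conjecture]
Every non-trivial knot bounds a meridianally essential nonorientable spanning surface.
\end{conjecture*}

We prove the following, where $g_T(K)$ is the Turaev genus.

\begin{theorem}[Main Theorem]\label{Thm:Main}
Let $K$ be a non-trivial knot satisfying one of the following conditions.
\begin{enumerate}
\item $K$ is a satellite of a non-trivial knot with winding number at least $2$.
\item $K$ has a homogeneously adequate diagram.
\item $g_T(K)<2g(K)$.
\item Some minimal genus Seifert surface for $K$ is obtained from a surface by plumbing an unknotted annulus with a nonzero number of full twists.
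\end{enumerate}
Then $K$ bounds a meridianally essential nonorientable spanning surface. Moreover, $E(K)$ contains a geometrically essential nonorientable surface with connected boundary.

The same conclusions hold for all but finitely many of the knots obtained from any given knot by twisting along an unknot whose linking number with it is at least $2$ in absolute value.
\end{theorem}

In (1), nothing further is assumed about the pattern or the companion. Class (2) contains all positive, homogeneous and semi-adequate knots. Thus it contains Dunfield's knot and the torus knots with both parameters odd, for which no $\pi_1$-essential nonorientable spanning surface exists \cite{D,OR}. Class (3) contains all knots of Turaev genus one. Class (4) contains all non-trivial knots whose fiber is built by plumbing Hopf bands.

The theorem falls short of the full conjecture. Our methods do not reach arbitrary hyperbolic knots, or arbitrary satellites of winding number $0$ or $1$. Also, the geometrically essential surface we obtain may have a non-integral slope, so we do not claim the weakly strong conjecture for these knots.

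The closest earlier results are those of Ozawa \cite{O} and Ozawa--Rubinstein \cite{OR}. Ozawa's theorem gives (2) when the state in question is not the Seifert state. We supply the remaining case, which is the one needed for positive diagrams. In \cite{OR}, the Neuwirth conjecture is studied for satellites by means of degree one maps. It is also studied there for knots with a closed incompressible surface satisfying a homological condition. For even winding number, a spanning surface can avoid the companion torus, and (1) is close to that work. For odd winding number, every spanning surface crosses the torus, and a different argument is needed.

To prove the theorem, we find conditions which exclude Seifert surfaces and which persist as a surface is simplified. For (1), the condition is that the surface meets the companion torus in at most one curve. For the other cases, it is an inequality between the first Betti number and the length of an edgepath of slopes. Section 2 fixes terminology and recalls the results we quote. Section 3 contains the proofs.

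\section{Preliminary}

\subsection{Surfaces with connected boundary}

\subsubsection{Band moves on a torus}\label{Sub:Band}

Let $c$ be an essential simple closed curve on a torus, so that its complement is an annulus. Let $\alpha$ be an arc meeting $c$ exactly in its endpoints. Either $\alpha$ cuts off a disk from the annulus, or it joins the two sides of $c$. In the second case we call $\alpha$ a \textit{crossing arc}.

Surgery on $c$ along a crossing arc gives a \textit{single} essential curve $c'$ with geometric intersection number $\Delta(c,c')=2$. Indeed, in suitable coordinates, $c=(1,0)$ and $c'=(1,\pm2)$. Conversely, any two curves with $\Delta=2$ have this form in some coordinates, so they are related by such a move. These moves underlie the work of Bredon and Wood \cite{BW} and Rubinstein \cite{R} on one-sided surfaces.

\subsubsection{Reductions}

Following \cite{OR}, but allowing orientable surfaces, we call a connected properly embedded surface $F\subset E(K)$ \textit{quasi-spanning} if $\partial F$ is a single essential curve. Let $s(F)$ be its boundary slope and put
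\[
\beta(F)=1-\chi(F).
\]
Since $\partial F$ vanishes in $H_1(E(K);\mathbb{Z}/2)$, the slope has even numerator and odd denominator. The surface is spanning exactly when $s(F)$ is an integer. If $F$ is orientable, it is a Seifert surface, so $s(F)=0$ and $\beta(F)\ge 2g(K)$.

We use two kinds of \textit{reduction}.
\begin{itemize}
\item Compress $F$ along an embedded disk and discard any closed component. This keeps $s$ and decreases $\beta$.
\item Boundary-compress $F$ along an embedded disk which meets $\partial E(K)$ in a crossing arc for $\partial F$. The result has one boundary curve and no closed component, so it is quasi-spanning. Here $\beta$ decreases by one, and the old and new slopes have $\Delta=2$.
\end{itemize}
A reduction is \textit{meridianal} if it takes a spanning surface to a spanning surface.

Suppose that a boundary-compressing disk meets $\partial E(K)$ in a non-crossing arc. Its union with the disk cut off by that arc can be pushed inward to give a compressing disk. Hence a quasi-spanning surface with no reduction is geometrically essential. Likewise, a spanning surface with no meridianal reduction is meridianally essential.

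\subsubsection{Edgepaths}

Consider the graph whose vertices are the irreducible fractions with even numerator. Two vertices $a/b$ and $c/d$ are joined if $|ad-bc|=2$. Let $\ell(r)$ be the least length of an edgepath from $r$ to $0$.

\begin{lemma}\label{Lem:Length}
For every integer $k$, we have $\ell(2k)=|k|$.
\end{lemma}

\begin{proof}
Let $a/b<2j<c/d$, where $j$ is an integer, $a,c$ are even and $b,d>0$. Then
\[
bc-ad=b(c-2jd)+d(2jb-a)\ge 2b+2d\ge4.
\]
Thus no edge jumps over an even integer. An edgepath from $2k$ to $0$ must therefore visit every even integer between them. The monotonic edgepath through these integers has length $|k|$.
\end{proof}

\subsection{State surfaces}

\subsubsection{Betti numbers and slopes}

Let $D$ be a diagram of $K$ with $c$ crossings, of which $c_+$ are positive and $c_-$ are negative. A \textit{state} $\sigma$ chooses the $A$- or $B$-smoothing at each crossing. Let $|\sigma|$ be the number of resulting circles. We cap these circles by disjoint disks below the projection plane and attach a half-twisted band at each crossing. This gives the \textit{state surface} $F_\sigma$, with
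\begin{equation}\label{Eq:Betti}
\beta(F_\sigma)=c-|\sigma|+1.
\end{equation}
The \textit{Seifert state} chooses $A$ at the positive crossings and $B$ at the negative ones.

The slope of a spanning surface is the linking number of $K$ with its push-off along the surface. Away from the crossings, $F_\sigma$ induces the blackboard framing. A crossing $x$ contributes $\sign(x)$ to that framing, and its band contributes a further $-1$ for $A$ or $+1$ for $B$. Therefore
\begin{equation}\label{Eq:Slope}
s(F_\sigma)=2\sum_{x\in U(\sigma)}\sign(x),
\end{equation}
where $U(\sigma)$ is the set of crossings at which $\sigma$ differs from the Seifert state. This computation is local. It also gives the change of slope when a state is changed inside a tangle and the surface is left unchanged outside.

In particular, the all-$A$ state $\sigma_A$ and the all-$B$ state $\sigma_B$ give the slopes $-2c_-$ and $2c_+$, as in \cite{FKP}. These differ by $2c$. For this relation between slopes and crossings in the alternating case, see also \cite{IM}.

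The \textit{Turaev genus} $g_T(K)$ is the minimum of
\[
g_T(D)=\tfrac12\bigl(c+2-|\sigma_A|-|\sigma_B|\bigr)
\]
over all diagrams $D$ of $K$; see \cite{DFKLS}.

\subsubsection{Homogeneously adequate diagrams}

The \textit{state graph} of $\sigma$ has a vertex for each circle and an edge, labelled $A$ or $B$, for each crossing. The state is \textit{adequate} if this graph has no loop edge. It is \textit{homogeneous} if the edges in each block have a common label, where a block is a maximal connected subgraph without a cut vertex. A diagram is \textit{homogeneously adequate} if some state has both properties. We quote two results.

\begin{theorem*}[Ozawa \cite{O}]
If $\sigma$ is adequate and homogeneous, then $F_\sigma$ is $\pi_1$-essential.
\end{theorem*}

\begin{theorem*}[Cromwell \cite{C}]
If the Seifert state of a diagram is homogeneous, then its state surface is a minimal genus Seifert surface.
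\end{theorem*}

\section{Proof of the main theorem}

Every spanning surface can be reduced to a meridianally essential one, since each reduction decreases $\beta$. The difficulty is that the result may be orientable. We prevent this first by using a companion torus, and then by a numerical estimate.

\subsection{Satellite knots}

Let $V\subset S^3$ be a knotted solid torus which contains $K$ with winding number $w\ge2$. Then $\partial V$ is incompressible in $E(K)$.

We call a quasi-spanning surface $F$ \textit{thin} if it is transverse to some torus $T$ isotopic to $\partial V$ in $E(K)$, with $F\cap T$ either empty or a single essential curve on $T$.

\begin{lemma}\label{Lem:Thin}
Thin spanning surfaces exist, and every thin surface is nonorientable.
\end{lemma}

\begin{proof}
Take any spanning surface transverse to $T=\partial V$. Remove the intersection curves which are inessential on $T$ by surgery along innermost disks.

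If two or more curves remain, two of them cobound an annulus on $T$ whose interior misses the surface. Cut the surface along these two curves and glue in a copy of the annulus on each side of $T$. This removes both curves and does not affect the boundary. Repeating this and discarding closed components gives a thin spanning surface.

Suppose that a thin surface $F$ is orientable. After an isotopy we may take $T=\partial V$. Then $F$ is a Seifert surface, and $F\cap V$ shows that $K$ is homologous in $V$ to $\pm(F\cap T)$. The rest of $F$ shows that $F\cap T$ is null-homologous outside $V$. Thus $F\cap T$ is empty or is a longitude of $V$. This gives $w\le1$, a contradiction.
\end{proof}

The next lemma is the main step. Because $F$ is one-sided, the usual surgery on a compressing disk along outermost arcs in $T$ may produce a disk whose boundary is not embedded in $F$. We move the torus instead.

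\begin{lemma}\label{Lem:Minimal}
A thin spanning surface minimizing $\beta$ among thin spanning surfaces is meridianally essential. A thin surface minimizing $\beta$ among all thin surfaces is geometrically essential.
\end{lemma}

\begin{proof}
We prove both statements together. For the first, ``reduction'' will mean ``meridianal reduction''.

Let $F$ be a minimizer, and suppose that it has a reduction along a disk $D$. Choose $D$, and a torus $T$ as in the definition of thinness, so that $|\partial D\cap T|$ is least. We may assume that $D$ is transverse to $T$.

A circle of $D\cap T$ bounds a disk on $T$, by incompressibility. This disk misses $F$, since its boundary does and $F\cap T$ has no inessential component. Surgery along innermost such disks removes all circles of $D\cap T$ without changing $\partial D$.

If now $D\cap T=\emptyset$, the reduction along $D$ creates no new intersection with $T$. It therefore gives a thin surface with smaller $\beta$, a contradiction.

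Hence $F\cap T$ is a single curve $c$, and $D\cap T$ is a non-empty union of arcs with endpoints on $c$. There are at least two outermost subdisks of $D$, and at most one of them meets $\partial E(K)$. Choose an outermost subdisk $D_0$ disjoint from $\partial E(K)$. Write
\[
\partial D_0=\alpha\cup\gamma,\qquad \alpha\subset T,\quad \gamma\subset F.
\]

\medskip
\noindent\textit{Case 1: $\alpha$ is a crossing arc for $c$.}
Push $T$ across $D_0$ to obtain an isotopic torus $T'$. Under the resulting identification of $T'$ with $T$, the intersection $F\cap T'$ is obtained from $c$ by surgery along $\alpha$. By \ref{Sub:Band}, it is again a single essential curve. But $|\partial D\cap T'|=|\partial D\cap T|-2$, contrary to our choice.

\medskip
\noindent\textit{Case 2: $\alpha$ is not a crossing arc.}
Then $\alpha$ and a subarc $c_0$ of $c$ bound a disk $D_1\subset T$ whose interior misses $F$. The interior of $D_0$ misses $T$. Hence $D_0\cup D_1$ is an embedded disk meeting $F$ exactly in the simple closed curve $\gamma\cup c_0$. Push it slightly off $T$ toward the side containing $D_0$, keeping its boundary on $F$, and call the result $D'$.

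If $\partial D'$ bounds no disk in $F$, then compression along $D'$ gives a thin surface with the same slope and smaller $\beta$. This is impossible.

So $\partial D'$ bounds a disk in $F$. That disk does not contain $c$, because $c$ is not null-homotopic in $E(K)$. It follows that $\gamma$ and $c_0$ cobound a bigon in $F$. Inside it, take an innermost bigon between $\partial D$ and $c$. Sliding $\partial D$ across this bigon extends to an ambient isotopy preserving $F$ and fixing $\partial E(K)$. Apply this isotopy to $D$, leaving $T$ in place. The new disk gives a reduction of the same kind, and its boundary meets $T$ in two fewer points. This is again a contradiction.
\end{proof}

\subsection{Betti number and length of edgepath}

For a spanning surface $F$, or any surface obtained from one by reductions, put
\[
\delta(F)=\beta(F)-\ell(s(F)).
\]
By Lemma \ref{Lem:Length}, a spanning surface satisfies
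\begin{equation}\label{Eq:Delta}
\delta(F)=\beta(F)-\tfrac12|s(F)|.
\end{equation}
The exchange of one crosscap for two units of slope is familiar from Adams and Kindred \cite{AK}. The corresponding quantity for a pair of surfaces is the spanning surface defect, which is compared with the Turaev genus in \cite{I,KPSR}.

\begin{proposition}\label{Prop:Criterion}
If $K$ has a spanning surface $F$ with $\delta(F)<2g(K)$, then both conclusions of Theorem \ref{Thm:Main} hold for $K$.
\end{proposition}

\begin{proof}
A compression decreases $\beta$ and keeps the slope. A boundary-compression decreases $\beta$ by one and moves the slope along one edge, so it decreases $\ell$ by at most one. Thus no reduction increases $\delta$.

On the other hand, an orientable quasi-spanning surface has $\delta=\beta\ge2g(K)$. Hence every surface obtained from $F$ by reductions is nonorientable. Performing meridianal reductions as long as possible gives the first conclusion. Performing arbitrary reductions as long as possible gives the second.
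\end{proof}

We now construct surfaces to which this proposition applies.

\subsubsection{Small Turaev genus}

\begin{lemma}\label{Lem:Turaev}
Every knot $K$ has a spanning surface $F$ with $\delta(F)\le g_T(K)$.
\end{lemma}

\begin{proof}
For any diagram $D$, equations (\ref{Eq:Betti})--(\ref{Eq:Delta}) give
\begin{align*}
\delta(F_{\sigma_A})+\delta(F_{\sigma_B})
&=(c-|\sigma_A|+1-c_-)+(c-|\sigma_B|+1-c_+)\\
&=2g_T(D).
\end{align*}
Choose $D$ realizing $g_T(K)$, and take the surface with the smaller value.
\end{proof}

\subsubsection{Homogeneously adequate knots}

\begin{lemma}\label{Lem:Cycle}
Let $S$ be the surface given by the Seifert state of a knot diagram. Suppose that its state graph has a cycle all of whose crossings have the same sign. Then some state surface $F$ satisfies $\delta(F)=\beta(S)-2$.
\end{lemma}

\begin{proof}
Take such a cycle with $m$ edges and $m$ distinct vertices. Change the smoothings at its crossings one at a time. The first $m-1$ changes merge its $m$ circles into one. At the last crossing both arcs lie on that circle, so the last change splits it into two.

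The number of circles has thus decreased by $m-2$. By (\ref{Eq:Betti}) and (\ref{Eq:Slope}), the new surface has $\beta(F)=\beta(S)+m-2$ and $|s(F)|=2m$. Now apply (\ref{Eq:Delta}).
\end{proof}

\begin{lemma}\label{Lem:Adequate}
Both conclusions of Theorem \ref{Thm:Main} hold for a non-trivial knot with a homogeneously adequate diagram.
\end{lemma}

\begin{proof}
Let $\sigma$ be adequate and homogeneous. If $F_\sigma$ is nonorientable, Ozawa's theorem gives both conclusions.

Otherwise, an orientation of $F_\sigma$ orients every state circle consistently with $K$, so $\sigma$ is the Seifert state. By Cromwell's theorem, $\beta(F_\sigma)=2g(K)>0$. Hence the state graph contains a cycle. This cycle lies in one block, so its crossings have the same sign. Lemma \ref{Lem:Cycle} gives a surface with $\delta=2g(K)-2$, and Proposition \ref{Prop:Criterion} applies.
\end{proof}

\subsubsection{Plumbing}

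\begin{lemma}\label{Lem:Plumbing}
Let $S$ be a Seifert surface for $K$ obtained by plumbing an unknotted annulus with $k\ne0$ full twists onto another surface. Then $K$ has a spanning surface $F$ with $\delta(F)=\beta(S)-2$.
\end{lemma}

\begin{proof}
Put $m=2|k|$. The plumbing sphere bounds a ball containing the annulus. Enlarge this ball slightly to a ball $B$. Since the annulus is unknotted, $K\cap B$ is a horizontal row of $m$ crossings. The set $S\cap\partial B$ consists of two arcs, one joining the two upper endpoints and one joining the two lower endpoints.

Together with these arcs, the tangle forms the standard diagram of the $(2,\pm m)$-torus link. The annulus $S\cap B$ is the state surface with $m$ circles for this diagram, and the plumbing square is the disk of the outer circle. Since $S$ is orientable, these $m$ smoothings respect the orientation of $K$. They all have the same label, so the crossings have the same sign.

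The opposite state has two circles, one containing each of the two arcs. Its surface lies in $B$ and meets $\partial B$ in the same arcs. Replace $S\cap B$ by it to obtain $F$. Every piece of $F$ meets $K$, so $F$ is connected.

The Euler characteristic inside $B$ changes from $0$ to $2-m$, so $\beta(F)=\beta(S)+m-2$. By the local form of (\ref{Eq:Slope}), we have $|s(F)|=2m$. Hence $\delta(F)=\beta(S)-2$.
\end{proof}

\subsubsection{Twisting}

Let $C$ be an unknot disjoint from a knot $K_0$, and put $w=|\mathrm{lk}(K_0,C)|$. Let $h$ be a full twist of the solid torus $V=E(C)$ along a meridian disk, and set $K_n=h^n(K_0)$.

\begin{lemma}\label{Lem:Twist}
If $w\ge2$, there are spanning surfaces $F_n$ for $K_n$ such that $\delta(F_n)\to-\infty$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat even $n$, since we may repeat the argument with $K_1$ in place of $K_0$.

Take a spanning surface for $K_0$ transverse to $C$, and tube together adjacent pairs of intersection points along $C$. We obtain a spanning surface $F_0$ which misses $C$ if $w$ is even and meets $C$ once if $w$ is odd.

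If $w$ is even, we may assume $F_0\subset V$, and we put $F_n=h^n(F_0)$.

If $w$ is odd, then $F_0\cap\partial V$ is a meridian $\mu$ of $C$. Its image under $h^n$ is $\mu+n\lambda$, where $\lambda$ is a suitably oriented longitude of $C$. Consider the monotonic sequence of curves $\mu+2i\lambda$, with $i$ running from $n/2$ to $0$. Consecutive curves have $\Delta=2$. By \ref{Sub:Band}, the sequence is realized by a surface with $|n|/2$ saddles in a collar of the boundary of the solid torus $N(C)$. Cap the final curve with a meridian disk. Attaching this surface to $h^n(F_0\cap V)$ gives $F_n$.

In both cases, $\beta(F_n)\le\beta(F_0)+|n|/2$. The knot $K_0$ and its push-off along $F_0$ both have winding number $w$ in $V$. Thus $h^n$ changes their linking number by $\pm nw^2$, so that $|s(F_n)|\ge|n|w^2-|s(F_0)|$. Therefore
\[
\delta(F_n)\le\beta(F_0)+\frac{|s(F_0)|}{2}-\frac{|n|(w^2-1)}{2},
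\]
and the right-hand side tends to $-\infty$.
\end{proof}

We can now assemble Theorem \ref{Thm:Main}. Case (1) follows from Lemmas \ref{Lem:Thin} and \ref{Lem:Minimal}, and case (2) is Lemma \ref{Lem:Adequate}. Cases (3) and (4) and the statement on twisting follow by applying Proposition \ref{Prop:Criterion} to the surfaces of Lemmas \ref{Lem:Turaev}, \ref{Lem:Plumbing} and \ref{Lem:Twist}, respectively. \qed

\end{document}
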